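# Hubs and the Efficient Production of Knowledge in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite-horizon bandit game with conclusive good news in which each agent observes her neighbors in a network. In the complete network, free-riding is known to stop experimentation at the single-agent cutoff. We show that this case is exceptional. With frequent actions and cheap talk, we determine exactly when sequential equilibria attain the first-best, for every prior and every network of minimum degree at least two. For a given population, the answer depends only on the number of *hubs*, agents who observe everyone. The first-best is attainable at all priors if and only if there is at most one hub. On connected networks without hubs, it is also attainable in Nash equilibrium with no talk.

## 1 Introduction

A discovery made in a well-connected organization soon benefits all of its members. For the same reason, each member would like someone else to pay for it. How connected can an organization be before it stops producing the knowledge it should?

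Manso and Pourbabaee (2026) examine this tension in a two-period bandit model. They find that links discourage exploration and that equilibrium exploration falls short of the optimum. The lowest prior at which anyone explores does not depend on the network. They leave open what happens over longer horizons and when agents occupy different network positions.

We take their payoffs, make the horizon infinite, and allow an arbitrary network. Agents can now reward experimentation by experimenting in return. The obstacle is that experimentation must eventually end if nothing is found, so cooperation may unravel from the last experiment. We identify the networks and priors at which this prevents efficiency as the period length vanishes.

**Main results.** Let there be $n$ agents, of whom $u$ are hubs, and put $k=\min\{n,n-u+1\}$. Let $L_m$ be the efficient total amount of experimentation for a team of $m$ agents.

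1. *Hubs limit knowledge production.* In every Nash equilibrium, however agents communicate, the hubs together experiment no more than $L_k$. Nobody experiments at priors below the cutoff of a team of $k$ (Theorem 1).
2. *Without hubs, observation alone supports efficiency.* Every connected network without a hub attains the first-best at every prior, in a pure Nash equilibrium with no communication (Theorem 2).
3. *One inequality decides efficiency.* With cheap talk and minimum degree at least two, sequential equilibria attain the first-best if and only if $uL_n\le nL_k$ (Theorem 3). This is our main result.
4. *Large economies need very few missing links.* With cheap talk, the best equilibrium payoff approaches the full-information payoff exactly when the number of missing links diverges (Corollary 2).

Section 2 sets up the model and illustrates it with four agents. Section 3 treats general networks, Section 4 treats large ones, and Section 5 concludes. Proofs are in the appendices.

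**Related Literature.** Strategic experimentation under complete observation goes back to Bolton and Harris (1999) and Keller, Rady and Cripps (2005). Hörner, Klein and Rady (2022) show that non-Markov equilibria restore efficiency when payoffs have a Brownian component, but not when news is conclusive. We study the conclusive case.

The closest papers make outcomes private and keep actions public. Heidhues, Rady and Strack (2015) first show that public outcomes stop experimentation at the single-agent cutoff. Theorem 1 extends that backward induction. With private outcomes, they then obtain efficiency at sufficiently optimistic priors by postponing cheap-talk disclosure. We use postponed disclosure too, but reach all priors.

Renault, Solan and Vieille (2025) study two players without talk and show that hiding failure encourages the other player to experiment (see also Dong, 2018). They construct Nash equilibria in which players experiment, then signal by their actions, and deny a deviator their information. These are the precursors of Theorem 2. Barnea, Schlisselberg and Mansour (2026) sustain collaboration by withholding verifiable data.

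On networks, Wuggenig (2014) shows that delayed transmission can raise effort. Board and Meyer-ter-Vehn (2024) find that welfare is single-peaked in density when effort is unobserved. To our knowledge, no earlier paper characterizes the networks that admit efficient experimentation.

Several of our tools are borrowed. Pooling good news with false alarms appears in Kremer, Mansour and Perry (2014) and Che and Hörner (2018). Kreps, Milgrom, Roberts and Wilson (1982) and Neyman (1999) show that small informational asymmetries can stop unraveling. Reports by several witnesses follow Ben-Porath and Kahneman (1996), and jointly controlled lotteries follow Aumann and Maschler (1995).

## 2 Four-Player Economy

We state the model for any $n\ge2$ and then set $n=4$. The two propositions of this section are special cases of Theorems 1–3.

### 2.1 Setting and Social Optimum

The agents are the vertices of a fixed, commonly known, undirected graph $G$. The set $N[i]$ consists of $i$ and her neighbors. Agent $i$ is a *hub* if $N[i]$ contains everyone.

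A hidden state $\theta\in\{0,1\}$ equals $1$ with probability $\pi\in(0,1)$. In each period $t=0,1,\dots$, the agents simultaneously choose to *rest*, which pays $0$, or to *pull* a risky arm. Independently given $\theta$, a pull is a *success* with probability $\beta\theta$ and then pays $1$. Otherwise it pays $-\alpha$. After each period, agent $i$ sees the actions and payoffs of $N[i]$. She maximizes the expected sum of her payoffs, discounted by $\delta$.

We take the usual frequent-action limit, in which $\beta$ is the length of a period. Fix $a\in(0,1)$ and $r>0$, set $\alpha=a\beta$ and $\delta=1-r\beta$, and let $\beta\to0$. When $\theta=1$, one pull is worth $g=\beta-\alpha(1-\beta)$, and pulling forever is worth
$$Y=\frac{g}{1-\delta}\longrightarrow \bar Y=\frac{1-a}{r}.$$

We express beliefs as odds, with prior odds $\omega=\pi/(1-\pi)$. All expected payoffs are *scaled*, meaning divided by the current probability of $\theta=0$. The limiting full-information payoff is thus $\omega\bar Y$.

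Suppose $m$ agents start at odds $x$, share their outcomes, and all pull until time $s$, continuing only after a success. In the limit each earns
$$F_m(x,s)=x\bar Y\big(1-e^{-(r+m)s}\big)-\frac ar\big(1-e^{-rs}\big)=a\int_0^s e^{-rv}\Big(\frac{xe^{-mv}}{\omega_m}-1\Big)dv, \tag{2.1}$$
where
$$\omega_m=\frac{a}{(r+m)\bar Y}.$$
The team should therefore stop at odds $\omega_m$. Its efficient amount of experimentation and its per-capita value are
$$L_m(x)=\max\{\log(x/\omega_m),0\},\qquad U_m(x)=F_m\big(x,L_m(x)/m\big).$$
At odds $\omega_m$, the information from $m$ pulls just pays for one pull:
$$x(g+m\beta Y)-\alpha=a\beta\Big(\frac{x}{\omega_m}-1\Big)+O(\beta^2). \tag{2.2}$$

No strategy profile gives more than $U_n(\omega)+o(1)$ per capita (Lemma 2). We say that the *first-best is attainable* if there are equilibria, one for each small $\beta$, whose per-capita payoffs converge to $U_n(\omega)$. These are exact equilibria of the discrete games.

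### 2.2 Perfect Connections

Let $n=4$, $a=1/2$ and $r=1$. A team of $m$ agents stops at the belief $1/(m+2)$, so the planner experiments whenever $\pi>1/6$.

**Proposition 1.** *In the complete network, if $\pi<1/3$ and $\beta$ is small, nobody pulls in any Nash equilibrium.*

Whoever makes the last possible experiment knows that it will not be reciprocated. She therefore applies the single-agent cutoff.

### 2.3 Imperfect Connections

**Proposition 2.** *Let $\pi>1/6$. If one link is removed, the first-best is attainable in sequential equilibrium with cheap talk if and only if $\pi\ge5/21$. If two disjoint links are removed, it is attainable at every such prior, both in sequential equilibrium with talk and in Nash equilibrium without talk.*

At $\pi=1/4$, removing one link thus moves the best equilibrium from no experimentation to the first-best.

## 3 Equilibria in the $n$-Agent Economy

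Throughout, $u$ is the number of hubs and $k=\min\{n,n-u+1\}$. The complete network has $k=1$, and $k=n$ exactly when $u\le1$.

### 3.1 A Bound on All Equilibria

The first theorem allows any communication between periods, including through a mediator who sees all past actions and outcomes.

**Theorem 1 (Hubs limit experimentation).** *The following hold uniformly over Nash equilibria as $\beta\to0$.*

*(i) Before the first success, the hubs together pull at most $(L_k(\omega)+o(1))/\beta$ times, almost surely.*

*(ii) If $\omega<\omega_k$, then for small $\beta$ nobody ever pulls.*

*(iii) If $uL_n(\omega)>nL_k(\omega)$, the per-capita payoff stays bounded away from $U_n(\omega)$.*

A hub who rests reveals to everyone that nothing has been found. The last pull by a hub therefore buys her own outcome and essentially at most one more from each of the $n-u$ non-hubs. That makes $k$ outcomes, so she applies the cutoff $\omega_k$.

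### 3.2 Efficient Equilibria without Talk

**Theorem 2 (Networks without hubs).** *If $G$ is connected and has no hub, then at every prior there are pure Nash equilibria, with no communication, in which each agent's payoff converges to $U_n(\omega)$.*

Everyone pulls for the efficient length of time, and successes are then passed along through actions. An agent who shirks loses access to what was found outside her neighborhood. She might also fake a success to make her neighbors pull. One short pause near the end makes this unprofitable.

The punishment in Theorem 2 requires even informed neighbors to stop pulling, so it is not sequentially rational. The next result uses only credible threats.

### 3.3 Sequential Equilibria with Talk

*Talk* takes place between periods. First, the members of each $N[j]$ simultaneously make statements that only they hear. Then agents exchange two rounds of private messages. All messages are free and unverifiable. Message sets are finite and may depend on $\beta$ and the date. There are no transfers, mediators or correlation devices.

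**Theorem 3 (Characterization of efficiency).** *Suppose every agent has at least two neighbors, and let $\omega>\omega_n$. The following are equivalent.*

*(a) The first-best is attainable in sequential equilibrium with talk.*

*(b) The first-best is attainable in Nash equilibrium with talk.*

*(c) $uL_n(\omega)\le nL_k(\omega)$.*

*Moreover, if $G$ is incomplete and $\omega>\omega_k$, there are sequential equilibria with talk that give every agent at least $F_n(\omega,L_k(\omega)/n)-o(1)$.*

Condition (c) always holds when $u\le1$. It fails on $(\omega_n,\omega_k)$ when $u\ge2$, and it holds for large $\omega$ when $u<n$. This gives the following.

**Corollary 1.** *With talk and minimum degree at least two, the first-best is attainable at every prior if and only if there is at most one hub. It is attainable at all sufficiently optimistic priors if and only if some link is missing.*

Two constructions prevent unraveling. The first uses *hidden successes*. Near the end, each agent's neighborhood announces "go" if she has succeeded, and also with a small probability if she has not. Experimentation continues only if all neighborhoods say "go". Every non-hub then believes that someone she cannot see has probably succeeded, so she willingly makes the last pull. Without a success this event is rare. But its probability does not vanish with $\beta$, whereas the gain from skipping one pull does.

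The second uses *hidden idleness* and carries experimentation beyond $\omega_k$. Non-hubs occasionally take a long leave that only their neighbors see. The agent asked to make the last pulls then cannot rule out that little has been tried and that valuable cooperation lies ahead. A hub's pulls cannot be hidden from anyone, which is why condition (c) counts exactly those pulls.

If every two non-adjacent agents have three common neighbors, the proof needs private messages only between neighbors.

## 4 Social Surplus in Large Erdős–Rényi Economies

Let $W(G)$ be the upper limit, as $\beta\to0$, of the best per-capita Nash payoff without talk, divided by $\omega\bar Y$. Define $W^{\rm talk}(G)$ in the same way for sequential equilibria with talk. Let $\zeta(\lambda)$ be the smallest solution of $\zeta=e^{-\lambda(1-\zeta)}$.

**Corollary 2 (Large economies).**

*(i) Fix a prior, and let $G_n$ have $n$ agents and minimum degree at least two. Then $W^{\rm talk}(G_n)\to1$ if and only if the number of missing links diverges.*

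*(ii) Let each link be present independently with probability $p$, where $2\log n/n\le p\le1-2\log n/n$. With probability tending to one, the first-best is attainable at every prior, both in Nash equilibrium without talk and in sequential equilibrium with talk.*

*(iii) Let $p=\lambda/n$ and $\varepsilon>0$. At every fixed prior, $W\ge1-\zeta(\lambda)-\varepsilon$ with probability tending to one. At every sufficiently small fixed prior, also $W\le1-\zeta(\lambda)+\varepsilon$ with probability tending to one.*

In the two-period model, the giant component that appears at $\lambda=1$ sharply discourages exploration. Part (iii) gives it the opposite role here. At pessimistic priors, it accounts for essentially all the surplus that equilibrium can produce.

## 5 Conclusion and Additional Discussion

When agents interact frequently and see their neighbors' effort, density alone does not prevent efficient knowledge production. With cheap talk and two neighbors per agent, the only obstruction is the presence of several agents who see everything. Theorem 3 says exactly when that obstruction binds.

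These results concern the best equilibrium, and they take $\beta\to0$ before $n\to\infty$. They do not say that all equilibria are efficient. Our efficiency results either use talk or settle for Nash equilibrium, and we have not characterized the efficient networks for sequential equilibrium without talk. The best payoff when $\omega>\omega_k$ and condition (c) fails also remains open for incomplete networks.

## Appendix A Proof of Results in Section 3

### A.1 Preliminaries

Write $b=1-\beta$, and let $\mathsf E_0$ denote expectation given $\theta=0$. Call a history *blank* if it contains no success.

Whatever the strategies and messages, a blank history with $N$ pulls is $b^N$ times as likely under $\theta=1$ as under $\theta=0$. Its odds are therefore $\omega b^N$. An agent who cannot tell several blank histories apart averages their scaled payoffs using the law given $\theta=0$.

**Lemma 1.** *Start from a blank history. Let $e_{it}$ indicate that $i$ pulls $t$ periods later, let $K_t=\sum_ie_{it}$, and let $y_t$ be the odds at that date if the history is still blank. Agent $i$'s payoff is at most*
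$$\mathsf E_0\sum_{t\ge0}\delta^t\Big[e_{it}(y_tg-\alpha)+y_t(1-b^{K_t})\delta Y\Big]. \tag{A.1}$$
*Equality holds if she pulls in every period after the first success.*

*Proof.* The first term is her payoff in period $t$ on the event that no success precedes $t$. The second is the scaled probability that the first success occurs in $t$, times the most she can earn afterwards. ∎

We call the bracket in (A.1) the *yield* of period $t$.

**Lemma 2.** *Suppose that some $u$ agents together pull at most $(h+o(1))/\beta$ times before the first success. Put $\sigma(l)=\max\{l/n,(l-h)/(n-u)\}$. If $u=n$, put $\sigma(l)=l/n$ for $l\le h$ and $\sigma(l)=\infty$ otherwise. Uniformly over bounded $\omega$, the per-capita payoff is at most*
$$\frac an\int_0^{L_n(\omega)}e^{-r\sigma(l)}\Big(\frac{\omega e^{-l}}{\omega_n}-1\Big)dl+o(1). \tag{A.2}$$
*For $u=h=0$, this equals $U_n(\omega)+o(1)$.*

*Proof.* Sum (A.1) over agents and use $1-b^K\le\beta K$. Each pull in period $t$ contributes at most $\delta^t[y_t(g+n\beta Y)-\alpha]$. Number the pulls $\nu=0,1,\dots$ chronologically. If pull $\nu$ occurs in period $t$, then
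$$y_t\le\omega b^{\nu-n},\qquad \nu<n(t+1),\qquad \nu<(n-u)(t+1)+(h+o(1))/\beta.$$
Drop the negative contributions and apply (2.2). Up to $o(1)$, what remains is bounded by a Riemann sum for (A.2), with $l=\beta\nu$. ∎

In particular, a lone agent who learns only from at most $m$ outcomes per pull earns at most $U_m(x)+o(1)$ from odds $x$. This is because a team of $m$ can simulate her.

**Lemma 3.** *If $x>y$, then $U_m(x)-U_m(y)<(x-y)\bar Y$. If $m<n$, then $U_m(y)\le U_n(y)$, strictly when $y>\omega_n$.*

*Proof.* The function $F_m(x,s)$ is affine in $x$ with slope below $\bar Y$. Evaluating at the optimal $s$ for $x$ gives the first claim. The second is immediate if $y\le\omega_m$. Otherwise put $l=L_m(y)>0$. Then
$$F_j(y,l/j)=y\bar Y-\frac ar+e^{-rl/j}\Big(\frac ar-\frac a{r+m}\Big)$$
is strictly increasing in $j$, so $U_m(y)<F_n(y,l/n)\le U_n(y)$. ∎

### A.2 Proof of Theorem 1

Let $H$ denote the number of pulls made by hubs before the current period.

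**Claim.** *Fix $\varepsilon\in(0,1)$. For $\beta$ below a bound independent of the prior, almost surely no hub pulls at a blank history with $\omega b^H\le(1-\varepsilon)\omega_k$.*

*Proof.* Assume $u\ge1$, so there are $k-1$ non-hubs. In equilibrium, hubs almost surely pull forever after the first success. At a blank history, a hub who pulls earns at most $\omega b^HY-\alpha$, which is negative for large $H$.

Hence, unless hubs never pull at blank histories, there is a largest value $M$ of $H$ at which they do so with positive probability. Choose a hub $j$ and a date $t$ such that
$$E=\{\text{period }t\text{ starts blank},\ H=M,\ j\text{ pulls in }t\}$$
has positive probability. On $E$, no hub pulls after $t$ until a success occurs. Scale payoffs by $\mathsf P(\theta=0,E)$.

Suppose that $x=\omega b^M\le(1-\varepsilon)\omega_k$. From $t$ on, all blank histories in $E$ have odds at most $x$. For small $\beta$, (2.2) gives
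$$x(g+k\beta Y)-\alpha\le-\varepsilon a\beta/2. \tag{A.3}$$
Put $Z=\mathsf E_0\big[\sum_{s\ge t+2}\delta^{s-t-2}K_s\mid E\big]$. We first show that $Z=O(\beta)$.

Everyone observes the hubs. So everyone observes the event that $H=M$ at date $t$, that $j$ pulls in $t$, and that $j$ rests in $t+1$. Almost surely, this is the event $E$ with no success in $t$. On it, $j$ pulls in $t+2$ exactly when there was a success in $t+1$.

On this event a non-hub could rest in $t+2$ and thereafter repeat forever the action that $j$ took in $t+2$. If there was a success in $t+1$, which has scaled probability at most $xn\beta$, she loses at most $g$ by doing so. Otherwise she earns $0$. Thus her equilibrium payoff from $t+2$ on, restricted to the part of $E$ that is still blank, is at least $-xn\beta g$.

By Lemma 1 and (A.3), these payoffs sum over the non-hubs to at most $-Z\varepsilon a\beta/2$. Hence $Z\le2n^2xg/(\varepsilon a)=O(\beta)$.

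Now let $j$ deviate on $E$. She rests in $t$, pulls forever if someone succeeds in $t$, and otherwise rests forever. This earns $\mathsf E_0[y_t(1-b^{K_t-1})\delta Y\mid E]$, where $K_t$ is the equilibrium number of pulls. By Lemma 1, her equilibrium payoff exceeds this by at most
$$xg-\alpha+x\beta Y\big(1+(k-1)+Z\big)\le-\varepsilon a\beta/2+O(\beta^2)<0.$$
The deviation is profitable, a contradiction. ∎

Part (i) follows by letting $\varepsilon\to0$.

For (ii), the Claim shows that hubs never pull at blank histories. There are at most $k$ non-hubs. By Lemma 1, their payoffs sum to at most
$$[\omega(g+k\beta Y)-\alpha]\,\mathsf E_0\sum_t\delta^tK_t.$$
The bracket is negative and each agent can secure $0$, so nobody pulls.

For (iii), apply Lemma 2 with $h=L_k(\omega)$. We have $\sigma(l)>l/n$ on the nonempty interval $(nL_k/u,L_n)$. The integral term in (A.2) is therefore strictly below $U_n(\omega)$. ∎

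### A.3 Proof of Theorem 2

If $\omega\le\omega_n$, resting forever is an equilibrium for small $\beta$, and $U_n(\omega)=0$. Otherwise put $\bar s=L_n(\omega)/n$, and fix $\eta\in(0,\bar s)$ with $\omega_ne^{n\eta}<\omega_{n-1}$.

Divide time into a first *block* of $\lceil(\bar s-\eta)/\beta\rceil$ periods, a *pause* of $n$ periods, a second block of $\lceil\eta/\beta\rceil$ periods, and an infinite *tail*. A pull outside the blocks is a *signal*. Agent $i$ plays as follows.

1. If a member of $N[i]$ has ever rested in a block, or has rested after signaling, she rests.
2. Otherwise she pulls in the blocks. Outside them she pulls if and only if she has seen a success or a signal in $N[i]$.

On path, rule 1 never applies. Since $G$ is connected, a success in either block reaches everyone within $n$ periods of that block's end. Each agent's payoff therefore converges to $F_n(\omega,\bar s)=U_n(\omega)$.

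Consider the first period $t$ in which $i$ deviates, allowing any behavior afterwards. If she has seen a success or a signal, then $\theta=1$ and compliance gives the maximum payoff $Y$. Otherwise let $x$ be her odds, and let $y\le x$ be the odds of the blank history at that date. An unseen success has scaled probability $x-y$. Uniformly in $t$, compliance therefore gives
$$(x-y)\bar Y+U_n(y)+o(1). \tag{A.4}$$

*Resting in a block.* Her neighbors rest from $t+1$ on, so she earns at most $U_1(x)+o(1)$. By Lemma 3, the continuous function $(x-y)\bar Y+U_n(y)-U_1(x)$ is positive whenever $x>y$ or $y>\omega_n$.

Until the middle of the second block, $y\ge\omega_ne^{n\eta/2}-o(1)$. In the rest of that block $x\ge ye^{\eta/2}$, because some agent whom $i$ does not observe has pulled throughout it. By compactness, the loss from deviating is bounded away from zero.

*Pulling outside the blocks.* Nobody other than $i$ can be the first to trigger rule 1. So from $t+1$ on, her neighbors pull up to and including the first period in which she rests, and never afterwards. Their actions after $t$ carry no information. Each of her pulls brings at most $|N[i]|\le n-1$ outcomes: her own, and her neighbors' in the next period.

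If a neighbor signals in $t$, she learns that $\theta=1$. Otherwise her odds, before counting her own outcome, become some $x'\in[y,x]$.

If $t$ is in the pause, she earns at most
$$(x-x')\bar Y+U_{n-1}(x')+o(1)\le(x-y)\bar Y+U_{n-1}(y)+o(1).$$
This is below (A.4) by Lemma 3, since $y\to\omega_ne^{n\eta}$.

If $t$ is in the tail, then $x\le\omega_ne^{n\eta}<\omega_{n-1}$. When a neighbor signals in $t$, the deviation gains at most $g$. When none does, compliance earns at least $0$. In that case, counting as in Lemma 1, each pull she makes before seeing a success contributes at most $x'(g+(n-1)\beta Y)-\alpha<0$ before discounting. Keeping only the first such pull, her total gain is at most
$$(x-x')g+x'\big(g+(n-1)\beta Y\big)-\alpha\le x\big(g+(n-1)\beta Y\big)-\alpha<0.$$
No deviation is profitable. ∎

### A.4 Proof of Theorem 3

Clearly (a) implies (b), and (b) implies (c) by Theorem 1. Condition (c) fails for the complete network, and it forces $\omega>\omega_k$. So assume that $G$ is incomplete, which gives $k>1$, and that $\omega>\omega_k$. Fix
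$$\omega_k<x^*<x^\circ<\omega_1,\qquad x^*<\omega.$$
Steps 1–4 construct equilibria of an auxiliary game, and Step 5 implements them by talk. All constants are independent of $\beta$, which is taken sufficiently small.

#### Step 1: The bulletin game

After each period, each agent $j$ receives an independent *coin*, uniform on a finite set and seen only by $N[j]$. Two public *bulletins* follow. Each has one entry per agent $j$. That entry is a prescribed function of earlier bulletins and of $j$'s own actions, outcomes and coins.

A *plan* starts when it is public that the history is blank and how many pulls it contains. It prescribes each agent's action as a function of the bulletins and her own coins. An agent who has seen a success always pulls, and everyone pulls forever once a bulletin reports a success.

The first bulletin says whether each agent departed from the plan, together with anything else the plan specifies. If someone departed or the plan has ended, the second bulletin is an *audit*. An audit gives each agent's total number of pulls and says whether she has succeeded. Otherwise the second bulletin is empty.

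After a departure, play moves permanently to the *fallback*. There is then an audit every period, and agents play a symmetric Markov perfect equilibrium of the game with public outcomes. Such an equilibrium exists by the Fan–Glicksberg theorem applied to stationary best replies.

Apply the Claim in A.2 and Lemma 2 to the complete network. They show that nobody pulls in the fallback at odds $y\le x^\circ$. By symmetry, they also bound each agent's fallback payoff by $\Phi(y)+o(1)$, uniformly for $y\le\omega$, where
$$\Phi(y)=F_n\big(y,L_1(y)/n\big).$$
Put $C=n\omega_1\bar Y$. Departing from a plan at a blank history with odds $y$ thus earns
$$\text{at most }\Phi(y)+o(1),\qquad\text{and at most }C\beta\text{ if }y\le x^\circ. \tag{A.5}$$

Beliefs are the limits generated by uniform action trembles. An audit determines the odds, and within a plan beliefs follow from Bayes' rule. Since the fallback is an equilibrium, it suffices to check first departures from each plan.

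In every plan below, a complying agent pulls in all periods after the first success, so (A.1) holds with equality. The odds stay above a constant $\underline y>\omega_n$. By (2.2), there is $c>0$ such that a period yields at least $c\beta$ to agent $i$ if everyone pulls, or if she rests while someone else pulls. Every period yields at least $-\alpha$.

#### Step 2: The ending plan

This plan starts at odds in $(x^*b^n,x^*]$. Fix $\eta_0>0$ with $x^*e^{-2n\eta_0}>\omega_k$, and put $T=\lceil\eta_0/\beta\rceil$. Let $\rho$ be the reciprocal of an integer, small enough that
$$z:=\omega_k(1-e^{-\eta_0})/\rho>(a+C)/(1-a).$$
Successes are not announced during the plan, which runs as follows.

- Everyone pulls for $T$ periods.
- Entry $j$ then reads "go" if $j$ has succeeded or her current coin falls in a set of probability $\rho$. Unless all entries read "go", the plan ends.
- Otherwise everyone pulls for $T$ more periods. In one last period the non-hubs pull and uninformed hubs rest. Then the plan ends.

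The audit at the end is followed by the fallback.

*Before the announcement.* At a blank history, compliance is worth at least a positive constant. Indeed, given $\theta=0$, the second run of $T$ periods occurs with probability $\rho^n$, and all yields except possibly the last are positive. This exceeds the bound $C\beta$ in (A.5). At a history with a success, compliance gives the maximum $Y$.

*Non-hubs after the announcement.* Suppose $i$ has seen no success, and pick $j\notin N[i]$. Consider the event that $j$ succeeded in the first $T$ periods and all other agents have failed so far. On this event $j$'s entry reads "go" for sure, whereas under $\theta=0$ it does so with probability $\rho$.

The odds of blank histories stay above $\omega_k$. Given $i$'s information, this event therefore has scaled probability at least $\omega_k(1-b^T)/\rho\ge z$. After any success, resting loses at least $g$. At a blank history, compliance earns at least $-\alpha$ and resting earns at most $C\beta$. So compliance is better by at least $zg-\alpha-C\beta>0$.

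*Hubs after the announcement.* An uninformed hub knows the odds $y$. In the last period, pulling gains at most $y(g+\beta Y)-\alpha<0$.

In an earlier period, compare resting now with pulling now and resting next period. In the second case, at least $n-u=k-1$ others pull next period. It is therefore better by at least
$$yg-\alpha+yb^{n-1}\beta\delta Y+yb^n(1-b^{k-1})\delta^2Y=a\beta\Big(\frac y{\omega_k}-1\Big)+O(\beta^2)>0.$$
By backward induction she complies.

The ending plan is thus an equilibrium, and it gives everyone at least a positive constant.

#### Step 3: The basic plan

Start at odds $y\le\omega$. If $y\le x^*$, play the fallback, which pays $0$. If $y>x^*$, everyone pulls, with successes announced at once, until the odds are at most $x^*$. The ending plan follows.

For some constant $c'>0$, compliance at any $y>x^*$ is worth at least
$$F_n\big(y,\tfrac1n\log(y/x^*)\big)+c'-o(1). \tag{A.6}$$
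By (2.1), $F_n(y,s)$ increases in $s$ while $ye^{-ns}>\omega_n$. Since $\omega_n<x^*<\omega_1$, (A.6) is at least $\Phi(y)+c'-o(1)$. By (A.5), the basic plan is an equilibrium.

Taking $x^*$ close to $\omega_k$ gives payoffs arbitrarily close to $F_n(\omega,L_k(\omega)/n)$, or higher. When $u\le1$, this value is $U_n(\omega)$.

#### Step 4: Several hubs

Suppose $u\ge2$ and (c) holds. List the non-hubs as $j_1,\dots,j_m$, and choose $i_l\notin N[j_l]$ for each $l$.

Fix $s_1\in(0,L_n(\omega)/n)$. By (c), $us_1<L_k(\omega)$. We can therefore choose $\eta>0$, and then $x^*$ and $\underline y<x^*$, so that
$$\omega e^{-n(s_1+m\eta)}>\underline y>\omega_n,\qquad \omega e^{-us_1-nm\eta}>x^*>\omega_k. \tag{A.7}$$
Fix an integer $K$ with $Kce^{-r\eta}>2C$, and a large constant $R$. In the following plan, successes are announced at once.

- *Opening stage.* For $\lceil s_1/\beta\rceil$ periods the hubs pull. Each non-hub starts on leave and rests. After each period, her coin ends the leave with probability $1/\lceil1/(R\beta)\rceil$. She then pulls for the rest of the stage. Call her *idle* if she never pulls in this stage. Given $\theta=0$, these events are independent, with probability $e^{-Rs_1}+o(1)$.
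- *Stage $l=1,\dots,m$.* Everyone pulls for $\lceil\eta/\beta\rceil$ periods. Then $i_l$ pulls alone for $K$ periods. The bulletin then says whether $j_l$ was idle. If she was and $l<m$, stage $l+1$ begins. Otherwise there is an audit, followed by the basic plan.

*A bound on the value of compliance.* Take a blank history with odds $y$, and a continuation in which all pulls fail. Follow it until the ending plan or the fallback begins. Write the odds at that point as $ye^{-ns}$, which lies in $[\underline y,x^*]$. Later play is worth at least $0$.

Let the remaining leaves total $w/\beta$ periods. Everyone pulls in all but at most $w/\beta+mK$ of the periods considered. Deleting those exceptional periods changes the discount weights and odds of the others by $O(w)+o(1)$, and each yield is $O(\beta)$. The discounted yields therefore sum to at least
$$F_n(y,s)-C'w-o(1), \tag{A.8}$$
where $C'$ depends only on $a,r,n,\omega$.

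Let $\mu$ be the minimum of $F_n(y,s)-\Phi(y)$ over the compact set defined by
$$y\le\omega,\quad s\ge0,\quad \underline y\le ye^{-ns}\le x^*,\quad\text{and}\quad(s\ge\eta\ \text{ or }\ y\ge x^\circ).$$
On this set $L_1(y)/n<s<L_n(y)/n$, so $\mu>0$. It does not depend on $R$.

*Incentives in the opening stage.* Stage 1 is still to come, so $s\ge\eta$. At every history, $\mathsf E_0w\le m/R+o(1)$. By (A.5) and (A.8), compliance is better by at least $\mu-C'm/R-o(1)$. This is positive for large $R$.

*Incentives in stage $l$.* Now $w=0$. At histories with $y\ge x^\circ$, compliance is better by at least $\mu-o(1)$ for everyone.

Consider histories with $y<x^\circ$. Every complete stage is worth at least a positive constant to every agent, because its $K$ solo periods cost only $O(\beta)$. So play after stage $l$ is always worth at least $0$.

If $j_l$ was idle, play after stage $l$ is worth at least a positive constant. For $l<m$, this is because another stage follows. For $l=m$, all non-hubs were idle, so by (A.7) the audit shows odds above $x^*$ and (A.6) applies.

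An agent other than $i_l$ who is told to pull can count on the yields of the $K$ solo periods. These exceed $C\beta$, so she complies. An agent told to rest gains at most $y(g+\beta Y)-\alpha<0$ by pulling.

It remains to consider $i_l$. At every history, a departure gains her at most $K\alpha+C\beta$. At every history in which $j_l$ was idle, it loses her at least a positive constant. Given $\theta=0$, nothing she has observed depends on $j_l$'s coins. The histories in which $j_l$ was idle thus have weight $e^{-Rs_1}+o(1)$, and she complies when $\beta$ is small.

*Payoffs.* From the initial history, $s\ge s_1-w/n$. By (A.8), each agent earns at least $F_n(\omega,s_1)-O(1/R)-o(1)$. This is arbitrarily close to $U_n(\omega)$ if we first take $s_1$ close to $L_n(\omega)/n$ and then take $R$ large.

#### Step 5: Replacing coins and bulletins by talk

Let coins take values in $\mathbb Z_Q$, with $Q$ chosen to accommodate the probabilities used above. The members of $N[j]$ each name a uniform element of $\mathbb Z_Q$, and the sum is $j$'s coin. No single member can affect its distribution.

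For each $i$ and each $j\notin N[i]$, fix three *reporters* in $N[j]$. This is possible because $j$ has at least two neighbors. In each message round, they send $i$ entry $j$ of the corresponding bulletin. She adopts the majority report, or a fixed default if there is no majority. She computes the entries for members of $N[i]$ herself.

The actions, outcomes and coins of a history determine its true bulletins. Call a history *faithful* if every triple of reports contains at most one false report. On a faithful history everyone reads the true bulletins. Call an information set *regular* if it contains a faithful history. At regular information sets, agents name uniform numbers, report truthfully, and act as in the bulletin equilibrium.

*Beliefs at regular information sets.* Let $\Lambda$ be the number of reports per round, and put $q_\nu=(\Lambda+2)^{-\nu}$. Perturb behavior at regular information sets as follows. The wrong arm is chosen with probability $1/\log(1/\epsilon)$. Each report in the $\nu$-th message round is independently replaced, with probability $\frac12\epsilon^{q_\nu}$, by a uniformly chosen different value. Behavior at other information sets may be arbitrary.

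Take a regular information set of $i$ and a faithful history $h$ in it. We may assume that $i$ sent or received every false report in $h$, since correcting the other reports does not change what she sees. Call a history in this information set *clean* if it has the same true bulletins as $h$ and $i$ sent or received all its false reports. Clean histories are faithful and have the same false reports as $h$.

Suppose $h'$ is in the information set but is not clean, and let $\nu$ be the first round in which a condition fails. Before $\nu$, it has the same false reports as $h$. All moves through round $\nu$ are therefore made at regular information sets.

In round $\nu$, the true entries for $N[i]$ agree in $h$ and $h'$. If the true entry for some other $j$ differs, then at least two of the reports on $j$ received by $i$ are false in $h'$, against at most one in $h$. False reports unseen by $i$ only add to the count. So $h'$ has strictly more false reports in round $\nu$.

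Since $\Lambda\sum_{\nu'>\nu}q_{\nu'}=\Lambda q_\nu/(\Lambda+1)$, there is a finite $A$ such that
$$\frac{\mathsf P_\epsilon(h')}{\mathsf P_\epsilon(h)}=O\Big(\epsilon^{q_\nu/(\Lambda+1)}\log^A(1/\epsilon)\Big)\longrightarrow0.$$
Beliefs thus concentrate on clean histories. The report probabilities are common to all of these, so the limiting beliefs are those of the bulletin game.

*Incentives at regular information sets.* Starting from a clean history, play remains faithful whatever $i$ does, because she sends at most one report in each triple. Her messages affect neither the bulletins nor the distribution of the coins. She faces her decision problem in the bulletin game, so the prescribed behavior is optimal.

*The remaining information sets.* For each $\epsilon$, hold fixed the perturbed behavior at regular information sets. Treat each other information set as a separate player who maximizes its owner's payoff. Require it to put weight at least $\epsilon$ on the uniform distribution over its moves.

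Payoffs are affine in each such player's strategy and, by discounting, continuous in the product topology. The Fan–Glicksberg theorem gives an equilibrium. There are countably many information sets, each finite, so strategies and beliefs converge pointwise along a subsequence as $\epsilon\to0$.

The limit is a consistent assessment. By continuity it has no profitable one-shot deviation at irregular information sets, and we have shown the same at regular ones. A consistent assessment with no profitable one-shot deviation is sequentially rational (Hendon, Jacobsen and Sloth, 1996), and discounting extends this to the infinite horizon.

We have obtained a sequential equilibrium with the payoffs of the bulletin equilibrium. A diagonal choice of the constants in Steps 3 and 4 as $\beta\to0$ proves the theorem. ∎

## Appendix B Proof of Results in Section 4

As $k\to\infty$, we have $L_k(\omega)=\log k+O(1)$. Hence, by (2.1),
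$$F_n\big(\omega,L_k(\omega)/n\big)\to\omega\bar Y\qquad\text{whenever }n\ge k\to\infty. \tag{B.1}$$

*(i)* The number of missing links lies between $(n-u)/2$ and $\binom{n-u}2$. If it diverges, so does $k$, and Theorem 3 and (B.1) give $W^{\rm talk}\to1$.

Otherwise $k$ is bounded along a subsequence. By Theorem 1(i), a blank history then contains at most $B/\beta$ pulls in its first $\lceil1/\beta\rceil$ periods, with $B$ independent of $n$. Given $\theta=1$, these periods are blank with probability at least $e^{-B}-o(1)$. On that event only a share $B/n$ of the available pulls can have been made. The per-capita loss relative to full information is therefore bounded away from zero.

*(ii)* With probability tending to one, the graph is connected and has minimum degree at least two (Bollobás, 2001). The expected number of hubs is $np^{n-1}\to0$. Theorems 2 and 3 apply.

*(iii)* Without talk, the components are separate games, and each has a Nash equilibrium with nonnegative payoffs. We use three standard facts (Bollobás, 2001). The largest component has $(1-\zeta(\lambda))n+o(n)$ agents in probability. The maximum degree is $o(n)$ in probability. The share of agents in components of size at most $m$ has a limit in probability, which increases to $\zeta(\lambda)$ as $m\to\infty$.

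For $\lambda\le1$ the lower bound is trivial. For $\lambda>1$, the largest component has no hub of its own, so Theorem 2 and (B.1) give the lower bound.

For the upper bound, choose $m$ so that the limiting share exceeds $\zeta(\lambda)-\varepsilon$, and let $\omega<\omega_m$. By Theorem 1(ii), agents in components of size at most $m$ earn $0$. Nobody earns more than the full-information payoff. ∎
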